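# Exact Typestate Verification under Aliasing using Subword Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Typestate verification checks that every object of a program is used according to a finite-state protocol. Aliasing makes this hard even for *shallow* programs, whose objects contain no pointers. Field, Goyal, Ramalingam, and Yahav showed in 2003 that omission-closed properties of such programs can be verified in polynomial time, while properties with a repeatable enabling sequence are PSPACE-complete. Basic protocols between these classes, including the alternation of `lock` and `unlock`, remained unclassified. We show that alternation can be verified exactly in polynomial time, even with recursive procedures. The same holds for every regular property that is closed in the pro-$p$ topology for some prime $p$. Our algorithm counts subwords of object histories modulo $p$. It yields a dichotomy for a large class of protocols, including all those specified by preconditions and postconditions: verification is polynomial exactly when there is no repeatable enabling sequence. We also prove that this criterion does not extend to all regular properties.

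## 1 Introduction

Many objects come with rules about the order of their operations. A file must be opened before it is read, and a lock must be acquired and released in turns. Checking such rules statically is called *typestate verification* [23], and it is a standard way of finding errors in systems code [1, 5].

The main obstacle is aliasing, since an operation performed through one variable changes the state seen through others. Consider the following program, where `*` is a nondeterministic choice.

```
x1 := new; y1 := x1;  ...  xn := new; yn := xn
while (*) { swap two of the x's, or swap two of the y's }
x1.lock;   ...  xn.lock
y1.unlock; ...  yn.unlock
```

The program is correct. After the loop, however, every $x_i$ may alias every $y_j$, and no such pair must be aliased. An analysis based on these alias relations therefore reports false errors. One can regain precision by recording the entire set of variables that point to an object, but in general there are exponentially many such sets.

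Field, Goyal, Ramalingam, and Yahav [8] asked for which protocols this cost can be avoided. They considered shallow programs under the usual assumption that all control-flow paths are feasible, and obtained three results:

- *Omission-closed* properties, where deleting operations preserves safety, can be verified in polynomial time.
- Properties with a *repeatable enabling sequence*, such as $\mathtt{open}^+;\mathtt{read}$, are PSPACE-complete.
- *Almost-omission-closed* properties, such as $\mathtt{open};\mathtt{read}$, can be verified in polynomial time on acyclic programs by a counting argument.

This leaves open the third class on programs with loops, and also $(\mathtt{lock};\mathtt{unlock})^*$, which belongs to none of the three classes. To our knowledge, neither case has been settled since.

In this paper, we give polynomial algorithms for both, as instances of a general theorem. Instead of enumerating the alias sets of an object, we compute the linear span of certain low-degree statistics of runs. Pointer assignments respect this linear structure, and for many protocols it is enough to detect every violation.

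**Contribution.** The main results are the following.

1. Exact verification of $(\mathtt{lock};\mathtt{unlock})^*$ in time $O(|P|n^6)$ for a procedure-free program $P$ with $n$ variables (Section 3).
2. Exact polynomial-time verification of every fixed *$p$-closed* property, for programs with recursion and local variables (Sections 4 and 5).
3. A dichotomy between polynomial time and EXPTIME-completeness (PSPACE-completeness without procedures) for protocols with $p$-closed loop groups. It classifies all precondition/postcondition protocols and shows that all almost-omission-closed properties are tractable (Section 6).
4. Unconditional lower bounds for some properties without repeatable enabling sequences (Section 7).

We do not obtain a classification of all regular properties. Section 9 lists two examples that remain open.

## 2 Preliminaries

**Words.** For words $w$ and $v$, we write $\binom wv$ for the number of occurrences of $v$ as a scattered subword of $w$, with $\binom w\epsilon=1$. Throughout, $p$ is a prime, and a *$p$-group* is a finite group whose order is a power of $p$. The bracket $[\cdot]$ denotes the truth value, 0 or 1, of a condition.

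**Properties.** Let $\Sigma$ be a finite set of *operations*. A *property* is a nonempty prefix-closed regular language $S\subseteq\Sigma^*$, whose words are called *safe*. When we give a property by a regular expression, we mean its prefix closure.

An *automaton* for $S$ is a partial deterministic automaton with states $Q$ and initial state $q_0$, in which every state is reachable and accepting. We write $s\cdot w$ for the state reached from $s$ on $w$, and put
$$L(s)=\{w\mid s\cdot w\text{ is defined}\},\qquad W(s,t)=\{w\mid s\cdot w=t\}.$$
A *component* is a strongly connected component of the automaton.

**Repeatable Enabling Sequences [8].** The property $S$ has a *repeatable enabling sequence* (RES) if there are words $\alpha,\beta,\gamma$ with $\alpha\beta^j\gamma\in S$ for all $j\ge1$, but $\alpha\gamma\notin S$.

**Fact 1.** *Let $\omega=|Q|!$. The following are equivalent.*

1. *$S$ has no RES.*
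2. *Whenever $s\cdot\beta=t\cdot\beta=t$, we have $L(t)\subseteq L(s)$.*
3. *Whenever $\alpha\beta^\omega\gamma\in S$, we have $\alpha\gamma\in S$.*

*Proof.* If (2) fails, then $\alpha\in W(q_0,s)$, $\beta$, and $\gamma\in L(t)\setminus L(s)$ form a RES. If $t=s\cdot\beta^\omega$ is defined, then $t\cdot\beta^\omega=t$, so (2) implies (3). Clearly (3) implies (1). ∎

Condition (2) can be checked in polynomial time by searching the graph of pairs of states.

**Shallow Programs.** A *program* $P$ has a set $V$ of $n$ pointer variables and finitely many procedures, one of which is the main procedure. Each procedure is a control-flow graph with an entry and an exit. Its edges carry statements
$$\mathtt{skip},\qquad x:=y,\qquad x:=\mathtt{null},\qquad x:=\mathtt{new},\qquad x.a,\qquad \mathtt{call}\ f,$$
where $x,y\in V$ and $a\in\Sigma$. Each procedure $f$ has a set $\mathrm{Loc}(f)\subseteq V$ of local variables, which are saved at a call and restored at the matching return. Parameters and results can be passed through global variables. A program without calls is *procedure-free*.

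A *run* starts at the main entry with all variables null, branches nondeterministically, and may stop at any point. The statement $x.a$ appends $a$ to the *history* of the object that $x$ points to. It has no effect if $x$ is null. New objects have empty histories.

For a fixed property $S$, the problem $\mathrm{Ver}(S)$ asks whether, in every run of a given program, the history of every object is safe.

## 3 Alternating Locks

We begin with a special case that shows the role of linear algebra.

**Theorem 2.** *For procedure-free programs, $(\mathtt{lock};\mathtt{unlock})^*$ can be verified in time $O(|P|n^6)$. An incorrect program has a violating run of length $O(|P|n^2)$.*

*Proof.* A history is unsafe exactly when some `lock` is preceded by an odd number of operations, or some `unlock` by an even number.

The *profile* of an object is the vector $z=(b,c)\in\mathbb F_2^V\times\mathbb F_2$, where $b_x$ indicates whether $x$ points to the object and $c$ is the parity of the length of its history. An object created by $x:=\mathtt{new}$ starts with $b_x=1$ and all other coordinates zero. Later statements act linearly:

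- $x:=y$ sets $b_x$ to $b_y$;
- $x:=\mathtt{null}$ and $x:=\mathtt{new}$ set $b_x$ to $0$;
- $x.a$ adds $b_x$ to $c$.

Let $R(u)$ be the set of profiles that occur at control node $u$. The program is correct iff, for every edge leaving any node $u$, the polynomial $b_xc$ vanishes on $R(u)$ when the edge is $x.\mathtt{lock}$, and $b_x(1+c)$ vanishes on $R(u)$ when it is $x.\mathtt{unlock}$.

Since $b_x^2=b_x$, both polynomials are linear functions of $z\otimes z$. A statement with matrix $M$ acts on $z\otimes z$ by $M\otimes M$. It therefore suffices to find the span of $\{z\otimes z\mid z\in R(u)\}$ for every $u$.

Start with the initial profiles at the targets of reachable allocation edges, and propagate profiles along edges. Retain a profile at a node only if its tensor square is independent of those already retained there. By linearity and induction on runs, the retained profiles give the required spans.

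Each node retains $O(n^2)$ profiles, and each independence test takes $O(n^4)$ time with an echelon basis. This gives the running time. Every retained profile is initial or one step from an earlier retained profile, which gives the length bound. ∎

**Example 3.** In the program of Section 1, the following equations hold after the loop:
$$\sum_i b_{x_i}=\sum_i b_{y_i}=1,\qquad b_{x_i}b_{x_j}=b_{y_i}b_{y_j}=0\quad(i\ne j).$$
Just before $y_j.\mathtt{unlock}$, we have $c=1+\sum_{i<j}b_{y_i}$. Hence $b_{y_j}(1+c)=0$, as required.

## 4 Counting Subwords along Runs

In general, the state of a protocol depends on the order of operations, so counting letters is not enough. We now count subwords, and also handle procedures.

A *$p$-group language* is a set $\eta^{-1}(T)$, where $\eta$ is a morphism from $\Sigma^*$ to a $p$-group $G$ and $T\subseteq G$. A *$p$-pattern* is a language
$$U_0\,a_1\,U_1\cdots U_{r-1}\,a_r\,\Sigma^*,$$
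where $r\geq1$, the $a_i$ are operations, and the $U_i$ are $p$-group languages.

**Theorem 4.** *For every fixed $p$-pattern, one can decide in polynomial time whether some run of a given program produces a history in the pattern. For procedure-free programs, if there is such a run, there is one of polynomial length.*

The rest of this section proves the theorem.

### 4.1 Runs as Terms

We describe runs by terms built from non-call statements, sequential composition $t;t'$, and scoping $\langle t\rangle_J$. The last construct executes $t$ and then restores the variables in $J\subseteq V$.

For each control node $u$, introduce two nonterminals. The nonterminal $E_u$ describes executions from $u$ to the exit of the current procedure, and $R_u$ describes executions that may stop earlier. The productions are as follows.

- We have $R_u\to\mathtt{skip}$ for every $u$, and $E_u\to\mathtt{skip}$ for every exit $u$.
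- An edge from $u$ to $v$ with a non-call statement $\sigma$ gives $E_u\to\sigma;E_v$ and $R_u\to\sigma;R_v$.
- An edge calling a procedure $f$ with entry $e$ gives the same two productions with $\langle E_e\rangle_{\mathrm{Loc}(f)}$ in place of $\sigma$. It also gives $R_u\to R_e$.

Started from $R_e$ for the main entry $e$, this grammar generates the runs.

Fix a pattern as above. A *marked run* is obtained by marking one allocation, whose object we call *tracked*, and then replacing $r$ later statements $x_1.a_1,\dots,x_r.a_r$, in this order, by $x_1.\#_1,\dots,x_r.\#_r$. Let $\Gamma=\Sigma\cup\{\#_1,\dots,\#_r\}$.

Indexing each nonterminal by the interval of marks that it must generate gives a grammar of size polynomial in $|P|$ for marked runs. We may assume that all its productions have the form $X\to\sigma$, $X\to Y;Z$, or $X\to\langle Y\rangle_J$.

A marked operation need not reach the tracked object. The next lemma checks that all of them do, together with the conditions imposed by the pattern.

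**Lemma 5.** *There are $d\in\mathbb N$ and coefficients $c_v\in\mathbb F_p$, depending only on the pattern, with the following property. Put*
$$h(w)=\sum_{v\in\Gamma^{\le d}}c_v\binom wv.$$
*Some run produces a history in the pattern iff some marked run has a tracked history $w$ with $h(w)\ne0$.*

*Proof.* We first recall the classical description of $p$-group languages [7]. Let $\eta:\Sigma^*\to G$ be a morphism to a $p$-group. In the group algebra $\mathbb F_p[G]$, write each $\eta(a)$ as $1+(\eta(a)-1)$ and expand:
$$\eta(u)=\sum_v\binom uv\prod_{j=1}^{|v|}(\eta(v_j)-1).$$
The augmentation ideal of $\mathbb F_p[G]$ is nilpotent, so only words $v$ of bounded length contribute. Apply the linear functional that is 1 on $T$ and 0 on $G\setminus T$. This gives finite expansions
$$[u\in U_i]=\sum_{v\in\Sigma^*}c^{(i)}_v\binom uv .$$
Now define
$$h(w)=\sum_{v_0,\dots,v_{r-1}}c^{(0)}_{v_0}\cdots c^{(r-1)}_{v_{r-1}}\binom{w}{v_0\#_1v_1\cdots v_{r-1}\#_r}.$$
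In a tracked history, each mark occurs at most once, and the marks occur in order. If a mark is missing, then $h(w)=0$. Otherwise $w=u_0\#_1\cdots u_{r-1}\#_ru_r$, and $h(w)=\prod_{i<r}[u_i\in U_i]$. The claim follows. ∎

### 4.2 Effects and Their Vectors

Let $V^+=V\cup\{\bullet,\bot\}$, where $\bullet$ denotes the tracked object and $\bot$ denotes null or any other object. The *effect* of a term $t$ has two parts:

- a map $f_t:V^+\to V^+$, fixing $\bullet$ and $\bot$, which gives the origin of each variable's final value;
- a word $\pi_t\in(\Gamma\times V^+)^*$, which lists the operations together with the origins of their receivers.

An assignment to $x$ has $\pi_t=\epsilon$, and its map differs from the identity only at $x$. The image of $x$ is $y$ for $x:=y$, it is $\bullet$ for the marked allocation, and it is $\bot$ for the other assignments. The effect of $x.a$ is $(\mathrm{id},(a,x))$, and that of `skip` is $(\mathrm{id},\epsilon)$. For composition, put
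$$f_{t;t'}=f_t\circ f_{t'},\qquad \pi_{t;t'}=\pi_t\,f_t(\pi_{t'}),$$
where $f_t$ acts on the second component of every letter. The effect of $\langle t\rangle_J$ is that of $t$, except that its map is the identity on $J$.

Suppose that $t$ starts in a store $\mu:V^+\to\{\bullet,\bot\}$ that fixes $\bullet$ and $\bot$. By induction on $t$, it ends in the store $\mu\circ f_t$, and the tracked object receives the operations $(a,y)$ of $\pi_t$ with $\mu(y)=\bullet$. All variables are initially null. Thus the tracked history of a marked run consists of the operations with origin $\bullet$.

Fix $d$ from Lemma 5. We associate with $t$ a vector $\Phi_t$ over $\mathbb F_p$ with coordinates
$$\Phi_t(\bar x,\bar y,u)=[f_t(\bar x)=\bar y]\binom{\pi_t}{u},$$
where $\bar x,\bar y\in(V^+)^k$, $u\in(\Gamma\times V^+)^*$, and $k+|u|\le d$. Its dimension is $D=O(n^{2d})$. The joint bound on $k$ and $|u|$ is what makes these coordinates closed under composition.

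**Lemma 6.** *There is a bilinear map $\star$ with $\Phi_{t;t'}=\Phi_t\star\Phi_{t'}$. For each $J$, there is a linear map $\rho_J$ with $\Phi_{\langle t\rangle_J}=\rho_J(\Phi_t)$. Both can be evaluated in polynomial time.*

*Proof.* For $u\in(\Gamma\times V^+)^*$, let $\mathrm{op}(u)$ and $\mathrm{or}(u)$ be its sequences of operations and origins. We have
$$[f_{t;t'}(\bar x)=\bar y]=\sum_{\bar z}[f_t(\bar z)=\bar y]\,[f_{t'}(\bar x)=\bar z]$$
and
$$\binom{\pi_{t;t'}}u=\sum_{u=u_1u_2}\ \sum_{v:\,\mathrm{op}(v)=\mathrm{op}(u_2)}\binom{\pi_t}{u_1}\,[f_t(\mathrm{or}(v))=\mathrm{or}(u_2)]\,\binom{\pi_{t'}}v .$$
Multiplying these identities gives
$$\Phi_{t;t'}(\bar x,\bar y,u)=\sum_{u_1,u_2,v,\bar z}\Phi_t\big(\bar z\,\mathrm{or}(v),\ \bar y\,\mathrm{or}(u_2),\ u_1\big)\ \Phi_{t'}(\bar x,\bar z,v),$$
with the same ranges of summation. Both factors are valid coordinates, because $(k+|u_2|)+|u_1|\le d$ and $k+|v|\le d$.

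For scoping, delete from $\bar x$ and $\bar y$ the positions $i$ with $x_i\in J$, obtaining $\bar x'$ and $\bar y'$. Then
$$\Phi_{\langle t\rangle_J}(\bar x,\bar y,u)=\Phi_t(\bar x',\bar y',u)\prod_{i:\,x_i\in J}[x_i=y_i].$$
As $d$ is fixed, all the sums have polynomially many terms. ∎

If $w$ is the tracked history of a marked run $t$, then
$$\binom w{b_1\cdots b_j}=\Phi_t\big(\epsilon,\epsilon,(b_1,\bullet)\cdots(b_j,\bullet)\big).$$
Hence $h(w)=\lambda(\Phi_t)$ for a linear functional $\lambda$ that does not depend on $t$.

### 4.3 The Algorithm

It remains to compute spans, as in the equivalence test for weighted word and tree automata [20, 21].

> **Algorithm 1.**
> 1. Set $B_X=\emptyset$ for every nonterminal $X$.
> 2. For each production with left-hand side $X$, form the following candidates:
>    - $\Phi_\sigma$, for $X\to\sigma$;
>    - $y\star z$ with $y\in B_Y$ and $z\in B_Z$, for $X\to Y;Z$;
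>    - $\rho_J(y)$ with $y\in B_Y$, for $X\to\langle Y\rangle_J$.
> 3. If some candidate for $X$ lies outside the span of $B_X$, add it to $B_X$ and return to step 2.
> 4. Answer yes iff $\lambda$ is nonzero on some vector stored for the start symbol.

*Proof of Theorem 4.* There are at most $D$ insertions per nonterminal, so the algorithm runs in polynomial time. Every vector in $B_X$ equals $\Phi_t$ for some term $t$ derived from $X$. Conversely, on termination, Lemma 6 and induction on derivations show that every such $\Phi_t$ lies in the span of $B_X$. The answer is therefore correct by Lemma 5.

Without procedures, the left operand of every composition is a single statement. Each insertion then increases the greatest length of a witnessing term by at most one, which proves the length bound. ∎

## 5 Verifying $p$-Closed Properties

A property $S$ is *$p$-closed* if, for every $w\notin S$, there is a morphism $\eta$ to a $p$-group with $\eta(w)\notin\eta(S)$. In other words, $S$ is closed in the pro-$p$ topology. The group may depend on $w$.

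**Theorem 7.** *If $S$ is $p$-closed for some prime $p$, then $\mathrm{Ver}(S)$ is in polynomial time. Moreover, incorrect procedure-free programs have violating runs of polynomial length.*

By Theorem 4, it suffices to write the complement of $S$ as a finite union of $p$-patterns. Such connections between open languages and marked products were studied by Pin [16] and Steinberg [22]. We give a direct proof of the statement that we need.

Fix an automaton for $S$. Consider the quadruples $s,t,s',t'$ for which $W(s,t)$ and $W(s',t')$ have disjoint images under some morphism to a $p$-group. Choose one such morphism for each quadruple, and let $\eta$ be their product.

**Lemma 8.** *Suppose that $S$ is $p$-closed, that $s$ and $t$ lie in one component, and that $L(s')\subseteq L(s)$. If $\eta(W(s,t))$ and $\eta(W(s',t'))$ intersect, then $L(t')\subseteq L(t)$.*

*Proof.* Fix $z\in L(t')$, $\alpha\in W(q_0,t)$, and $\varrho\in W(t,s)$. Let $\theta$ be any morphism to a $p$-group, and let $N$ be the order of that group. By the choice of $\eta$, there are $v\in W(s,t)$ and $v'\in W(s',t')$ with $\theta(v)=\theta(v')$.

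The word $\alpha(\varrho v)^{N-1}\varrho$ leads to $s$, and $v'z\in L(s')\subseteq L(s)$. Hence $\alpha(\varrho v)^{N-1}\varrho v'z$ is safe. Its image is
$$\theta(\alpha)\,\theta(\varrho v)^N\,\theta(z)=\theta(\alpha z).$$
Thus $\theta(\alpha z)\in\theta(S)$ for every $\theta$. Since $S$ is $p$-closed, $\alpha z$ is safe, and so $z\in L(t)$. ∎

*Proof of Theorem 7.* Consider the sequences
$$s_0,t_0,a_1,\ s_1,t_1,a_2,\ \dots,\ s_{r-1},t_{r-1},a_r\qquad(1\le r\le|Q|)$$
with the following properties:

- $s_0=q_0$, and each pair $s_i,t_i$ lies in one component;
- $t_{i-1}\cdot a_i=s_i$ for $1\le i<r$;
- $t_{r-1}\cdot a_r$ is undefined.

Each of these finitely many sequences defines a $p$-pattern, with $U_i=\eta^{-1}(\eta(W(s_i,t_i)))$.

Every unsafe word belongs to one of these patterns: cut it at the transitions that change the component and at the first undefined transition.

Conversely, suppose that a safe word $u_0a_1\cdots u_{r-1}a_ru_r$ satisfies $u_i\in U_i$ for all $i<r$. Let $s_i'$ and $t_i'$ be the states before and after $u_i$ in its run. We have $s_0'=s_0$. If $L(s_i')\subseteq L(s_i)$, then Lemma 8 gives $L(t_i')\subseteq L(t_i)$. For $i+1<r$, reading $a_{i+1}$ then gives $L(s_{i+1}')\subseteq L(s_{i+1})$. By induction,
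$$a_r\in L(t_{r-1}')\subseteq L(t_{r-1}),$$
which is a contradiction. The patterns therefore cover exactly the unsafe words. ∎

## 6 A Dichotomy

### 6.1 Hard Properties

The procedure-free part of the following proposition is due to Field et al. [8]. Appendix A gives a proof of both parts.

**Proposition 9.** *If $S$ has a RES, then $\mathrm{Ver}(S)$ is EXPTIME-complete. It is PSPACE-complete for procedure-free programs.*

### 6.2 Loop Groups

Let $F$ be the free group on $\Sigma$. A *walk* in an automaton follows transitions, but may also traverse a transition backwards if both its ends lie in one component. A backward traversal of an $a$-transition reads $a^{-1}$.

For $s,t$ in one component, let $K(s,t)\subseteq F$ be the set of labels of walks from $s$ to $t$. The *loop group* $K(s,s)$ is finitely generated, since it is an image of the fundamental group of a finite graph. Each $K(s,t)$ is a coset of it.

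We define $p$-closed subsets of $F$ just as for $\Sigma^*$. They are preserved by finite unions and by left and right translations. One can decide whether a finitely generated subgroup is $p$-closed [13, 19]. We use the following result.

**Product Theorem (Ribes and Zalesskii [19]).** *If $H_1,\dots,H_r$ are finitely generated $p$-closed subgroups of $F$, then the set $H_1\cdots H_r$ is $p$-closed.*

**Theorem 10.** *Suppose that, for some prime $p$, the property $S$ has an automaton whose loop groups are all $p$-closed. If $S$ has no RES, then $\mathrm{Ver}(S)$ is in polynomial time. Otherwise it is EXPTIME-complete, and PSPACE-complete for procedure-free programs.*

*Proof.* By Theorem 7 and Proposition 9, it suffices to show that $S$ is $p$-closed when it has no RES. We follow the approach of Pin and Reutenauer [17] to the profinite group topology.

Let $\widehat S\subseteq F$ be the set of labels of all walks from $q_0$. A walk never returns to a component that it has left. Hence $\widehat S$ is a finite union of sets
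$$K(s_0,t_0)\,a_1\,K(s_1,t_1)\cdots a_r\,K(s_r,t_r).$$
Each of them is a translate of a product of conjugates of loop groups. By the Product Theorem, $\widehat S$ is $p$-closed. Since $S\subseteq\widehat S$, it remains to show that $\widehat S\cap\Sigma^*\subseteq S$.

Take a walk from $q_0$ whose label freely reduces to $w\in\Sigma^*$. For each backward traversal of a transition $s\xrightarrow{a}t$, choose $\varrho\in W(t,s)$. Replace this occurrence of $a^{-1}$ by $\varrho(a\varrho)^{\omega-1}$, which leads from $t$ to $s$ using forward transitions. The resulting word is safe.

Now perform the cancellations that reduce the original label to $w$. In the safe word, cancelling $aa^{-1}$ deletes a factor $(a\varrho)^\omega$, and cancelling $a^{-1}a$ deletes a factor $(\varrho a)^\omega$. By Fact 1, both deletions preserve safety. Hence $w\in S$. ∎

Since $\mathrm P\ne\mathrm{EXPTIME}$, the two cases are provably distinct for programs with procedures.

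### 6.3 Classes of Protocols

The hypothesis of Theorem 10 can often be checked by the following criterion. It is a special case of results in [13, 19], and is proved in Appendix B.

**Lemma 11.** *Let $C$ be a component, $G$ a $p$-group, $\eta:F\to G$ a morphism, and $\iota:C\to G$ an injection. If $\iota(s\cdot a)=\iota(s)\eta(a)$ for every transition inside $C$, then the loop groups of $C$ are $p$-closed.*

A *precondition/postcondition protocol* is a property with an automaton in which every operation either always leads to one fixed state or never changes the state. Each operation may be permitted in an arbitrary set of states. This includes all properties given by a regular expression that mentions each operation once: take the last operation performed as the state.

**Corollary 12.** *The dichotomy of Theorem 10 holds for*

1. *all precondition/postcondition protocols, and*
2. *all properties whose minimal automaton has at most two states in each component.*

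*Proof.* By Proposition 9, we may assume that $S$ has no RES. We use its minimal automaton, which retains the form required in (1).

First, operations act injectively inside components. Suppose that $s\cdot a=s'\cdot a=t$, with all three states in one component, and choose $\varrho\in W(t,s)$. Then $s'\cdot a\varrho=s\cdot a\varrho=s$, so Fact 1 gives $L(s)\subseteq L(s')$. Symmetry and minimality give $s=s'$.

For (1), an operation with a fixed target therefore labels at most one transition inside a component $C$. Apply Lemma 11 with $G=\mathbb F_2^C$ and $\iota(s)=e_s$, the unit vector of $s$. Put $\eta(a)=e_t-e_s$ if $a$ labels a transition $s\to t$ inside $C$ with $s\ne t$, and $\eta(a)=0$ otherwise.

For (2), every partial injection on two points is a restriction of the identity or of the swap. So Lemma 11 applies with $G=\mathbb Z/2\mathbb Z$. ∎

A property is *almost-omission-closed* if, for some $k$, deleting any factor of length at least $k$ from a safe word leaves it safe. A *bounded-counter protocol* has an automaton whose states are finitely many integer vectors, and in which each operation adds a fixed vector whenever it is permitted. Semaphores and reader–writer locks with bounded counts are examples.

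**Corollary 13.** *The following can be verified in polynomial time for recursive shallow programs: $(\mathtt{lock};\mathtt{unlock})^*$, every bounded-counter protocol, and every almost-omission-closed property.*

*Proof.* In a bounded-counter protocol, $s\cdot\beta=t\cdot\beta$ implies $s=t$, so there is no RES. Reducing states modulo a sufficiently large power of 2 is injective, so Lemma 11 applies. Alternating locks are the case of one counter with values 0 and 1.

An almost-omission-closed property has no RES, since a sufficiently long power $\beta^j$ can be deleted. If distinct states $s,t$ lie in one component, then $W(s,t)$ and $W(t,s)$ contain arbitrarily long words. Deleting these words shows that $L(s)=L(t)$. All components of the minimal automaton are thus singletons, and Corollary 12 applies. ∎

## 7 Limits of the Criterion

One might expect every property without a RES to be tractable. Two families show that this is false.

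- For $m\ge2$, the property $\mathrm{Mod}_m$ has operations `tick` and `check`. A `check` is forbidden when the number of earlier ticks is divisible by $m$.
- For a finite group $G$, the property $\mathrm{Id}_G$ has operations $G\cup\{\mathtt{check}\}$. A `check` is permitted only when the product of the earlier group operations is 1.

In the natural automata for both families, operations act injectively. By Fact 1, neither has a RES.

**Theorem 14.**

1. *$\mathrm{Ver}(\mathrm{Mod}_m)$ is in polynomial time iff $m$ is a prime power.*
2. *$\mathrm{Ver}(\mathrm{Id}_G)$ is in polynomial time if $G$ is nilpotent, and is EXPTIME-complete otherwise.*

*Sketch of proof.* The upper bounds follow from Theorem 10. For the lower bounds, pointer assignments simulate $k$ finite automata, and the protocol tests whether all of them accept. In (1), two prime divisors of $m$ allow this test to use only products of $O(\sqrt k)$ automata. In (2), the test is an iterated commutator. The full proof is in Appendix A. ∎

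Part (1) needs no complexity assumption. For example, counting modulo 4 or modulo 9 is tractable, while counting modulo 6 is not.

## 8 Related Work

**Typestate Verification.** Typestates were introduced by Strom and Yemini [23]. The closest work is that of Field et al. [8], which supplies the problem, the notion of a RES, and its hardness. The idea of replacing a question about aliases by a count of operations also appears there, for acyclic programs. We extend tractability to loops, recursion, and a much larger class of properties.

Type systems [4, 6] control aliasing through annotations. Practical analyses [5, 9] handle richer languages by conservative approximation. The IFDS framework [18] is exact for shallow programs when its facts are alias sets paired with protocol states, but that domain is exponential.

**Algebraic Program Analysis.** Computing linear spans of program states goes back to Karr [11]. Müller-Olm and Seidl [14, 15] treat procedures, polynomial relations of bounded degree, and modular arithmetic. Once the encoding in Theorem 2 is available, its span computation is an instance of their method. For general protocols, Lemma 6 provides a finite bilinear summary that combines pointer origins with subword counts.

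**Group Topologies.** The connection between $p$-groups and subword counts is presented by Eilenberg [7]. The topological tools come from [13, 16, 17, 19, 22], where they serve the study of regular languages and finite monoids. We are not aware of an earlier application to aliasing.

## 9 Conclusion and Future Work

Alternating locks, and more generally all $p$-closed properties, can be verified exactly in polynomial time for recursive shallow programs. For precondition/postcondition protocols, a repeatable enabling sequence is the only obstacle to tractability.

Three directions remain. (i) Our results do not classify every star-free property; one example is $(ab+baa)^*$. (ii) They also leave open some properties that involve two primes, such as permitting `check` exactly when the tick count is 0 or 1 modulo 6. (iii) The degree of our polynomial depends on the property, and we have not evaluated the algorithms experimentally. Smaller summaries would be needed for large programs.

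## A Proofs of Proposition 9 and Theorem 14

**General Upper Bounds.** Guess the tracked object, and record its protocol state and the set of variables pointing to it. At calls, save the local part of this set on the stack. This gives a pushdown system of exponential size, so $\mathrm{Ver}(S)$ is in EXPTIME for every $S$. Without procedures, one configuration takes polynomial space, so the problem is in PSPACE.

**Intersection Problems.** We use three known results.

- Nonemptiness of the intersection of a list of DFAs is PSPACE-complete [12].
- With one pushdown automaton added to the list, it is EXPTIME-complete [10].
- There is $c>0$ such that, for every sufficiently large fixed $k$, the problem for one pushdown automaton and $k$ DFAs cannot be solved in time $O(N^{ck})$, where $N$ is the input size [24].

**Simulating Automata.** Given complete DFAs $D_1,\dots,D_k$, allocate one object and keep it in a variable $o$. For each state $q$ of $D_i$, introduce a variable $x_{i,q}$. Initialize it to $o$ if $q$ is accepting, and to null otherwise.

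For each input letter $e$, create a block that performs $x_{i,q}:=x_{i,q\cdot e}$ simultaneously for all $i$ and $q$, using temporary variables. After the blocks for the letters of $w$ have been executed in reverse order, $x_{i,q}$ points to the object iff $D_i$ accepts $w$ from $q$. Let $y_i$ be the variable for the initial state of $D_i$.

A loop can execute arbitrary sequences of blocks. With procedures, we can instead generate exactly the reversals of the words of a given context-free language, using one procedure per nonterminal. The construction takes polynomial time and performs no operations on the object. Each reduction below appends a final test to it.

*Proof of Proposition 9.* Simulate the complements of the given DFAs. Let $\alpha,\beta,\gamma$ be a RES. Perform $\alpha$ through $o$, then $\beta$ through each $y_i$, and finally $\gamma$ through $o$. The history is $\alpha\beta^j\gamma$, where $j$ is the number of original DFAs that reject $w$. It is unsafe exactly when $j=0$. As $S$ is prefix-closed, the program is incorrect iff the intersection is nonempty. ∎

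*Proof of Theorem 14(1).* If $m$ is a prime power, apply Lemma 11 with $G=\mathbb Z/m\mathbb Z$, and then Theorem 10.

Otherwise, let $p$ and $q$ be distinct prime divisors of $m$. We use the polynomial of Barrington, Beigel, and Rudich [3]. Fix $k$, and let $A$ and $B$ be the least powers of $p$ and $q$, respectively, that exceed $\sqrt k$. Then $AB>k$ and $A,B\le m\sqrt k$. Define
$$g_A(j)=\sum_{i=1}^{A-1}(-1)^{i+1}\binom ji,$$
and define $g_B$ similarly. By Lucas's theorem, $\binom ji\equiv\binom{j\bmod A}{i}\pmod p$ for $i<A$. Hence $g_A(j)\equiv[A\nmid j]\pmod p$, and likewise $g_B(j)\equiv[B\nmid j]\pmod q$. Put
$$g(j)=\frac mp\,g_A(j)+\frac mq\,g_B(j).$$
Since $m/p+m/q<m$, we have $g(j)\equiv0\pmod m$ iff both $A$ and $B$ divide $j$. For $0\le j\le k$, this means $j=0$. Write
$$g(j)\equiv\sum_{1\le i<\max(A,B)}\ell_i\binom ji\pmod m,\qquad 0\le\ell_i<m.$$

Take an instance of size $N$ with one pushdown automaton and $k$ DFAs. For each nonempty set $I$ of fewer than $\max(A,B)$ of the DFAs, construct the product DFA that accepts when all members of $I$ reject. Simulate these products. Perform $\ell_{|I|}$ ticks through the variable for each $I$, and then execute $o.\mathtt{check}$.

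If $j$ of the original DFAs reject $w$, the number of ticks is $g(j)$ modulo $m$. So the program is incorrect iff the intersection is nonempty. For fixed $k$, it is constructed in time $O(N^{m\sqrt k+O(1)})$. A polynomial verifier would therefore solve the intersection problem in time $N^{O(\sqrt k)}$, with the constant in the exponent independent of $k$. This contradicts [24] for large $k$. ∎

*Proof of Theorem 14(2).* A finite nilpotent group is the direct product of its Sylow subgroups. We verify the condition separately in each factor, using Lemma 11 and Theorem 10.

Suppose that $G$ is not nilpotent. We use commutators to compute a conjunction, as in [2]. Write $[g,h]=g^{-1}h^{-1}gh$. For every $k$, there are $g_1,\dots,g_k$ whose left-nested commutator $[\cdots[[g_1,g_2],g_3],\dots,g_k]$ is not 1. They can be found in polynomial time by computing the possible values for each length in turn.

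Simulate $D_1,\dots,D_k$. Let the procedures $C_1^+$ and $C_1^-$ perform $y_1.g_1$ and $y_1.g_1^{-1}$, respectively. For $j>1$, define
$$C_j^+:\quad \mathtt{call}\ C_{j-1}^-;\ \ y_j.g_j^{-1};\ \ \mathtt{call}\ C_{j-1}^+;\ \ y_j.g_j,$$
$$C_j^-:\quad y_j.g_j^{-1};\ \ \mathtt{call}\ C_{j-1}^-;\ \ y_j.g_j;\ \ \mathtt{call}\ C_{j-1}^+.$$
The operations that $C_k^+$ performs on the object multiply to the chosen commutator, with $g_i$ replaced by 1 whenever $D_i$ rejects. This product differs from 1 iff all the DFAs accept. Calling $C_k^+$ and then executing $o.\mathtt{check}$ completes a polynomial reduction from the EXPTIME-complete intersection problem. ∎

## B Proof of Lemma 11

Fix $s\in C$, and translate $\iota$ on the left so that $\iota(s)=1$. Then $C$ embeds as a connected subgraph of the Cayley graph of $\eta(F)$. Reading labels identifies the fundamental group of this Cayley graph with $N=\ker\eta$. Extending a spanning tree of $C$ shows that $H=K(s,s)$ is a free factor of $N$. Let $r:N\to H$ be a retraction.

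Take $g\notin H$. If $g\notin N$, then $\eta$ separates $g$ from $H$. Otherwise $g^{-1}r(g)\ne1$. Free groups are residually $p$-groups, so some morphism from $N$ to a $p$-group $T$ does not send this element to 1.

Let $N_0$ be the intersection of the kernels of all morphisms from $N$ to $T$. There are finitely many of these, so $N_0$ has $p$-power index in $N$. It is also preserved by every endomorphism of $N$. In particular, $N_0$ is normal in $F$, the quotient $F/N_0$ is a $p$-group, and $r(N_0)\subseteq N_0$.

If $g=hz$ with $h\in H$ and $z\in N_0$, then $g^{-1}r(g)=z^{-1}r(z)\in N_0$, contrary to the choice of $T$. Hence the quotient $F/N_0$ separates $g$ from $H$. ∎
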